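\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[height=22.7cm, width=17cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\V}{{\mathsf V}}
\newcommand{\bc}{{\bf c}}
\newcommand{\p}{\partial}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\rsum}{\sideset{}{'}\sum}

\title[GW invariants of orbifold curves]{Closed formulas for Gromov--Witten invariants of orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

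\begin{document}

\begin{abstract}
Let $\X$ be a smooth projective curve of any genus with any number of orbifold points.
We give a closed formula for the descendant Gromov--Witten invariants of $\X$ with even cohomology classes,
twisted sectors included, in all genera and degrees. It is a sum over partitions of products of hook lengths and
Gamma functions. The contribution of an orbifold point is read off from the residues of the solutions to the
topological difference equation of Huang and Yang.
For the four elliptic orbifold lines we carry out the sum over partitions and obtain the $k$-point
functions of the twisted sectors in terms of theta functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
Let $C$ be a smooth connected complex projective curve of genus~$\gamma$. Let $\X$ be the orbifold curve obtained by turning
$N\ge0$ points of~$C$ into orbifold points of orders $m_1,\dots,m_N\ge2$. Its orbifold Euler characteristic is
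$$
\chi=2-2\gamma-\sum_{i=1}^N\Bigl(1-\frac1{m_i}\Bigr).
$$
For $\gamma=0$ we write $\X=\PP^1_{m_1,\dots,m_N}$, and the line with a single orbifold point is denoted by $\PP^1_{m,1}$.
The aim of this paper is to compute the Gromov--Witten (GW) invariants of~$\X$ in closed form, with no restriction on $\gamma$, $N$ or the sign of~$\chi$.

We use the conventions of~\cite{HY, MT}. The even orbifold cohomology of~$\X$ is spanned by the unit~$1$, the class $\omega$ of an ordinary point,
and the twisted classes $\phi_{i,a}$, $1\le a\le m_i-1$. Their complex degrees are $0$, $1$ and $a/m_i$, and
the pairing of $\phi_{i,a}$ with $\phi_{i,m_i-a}$ is $1/m_i$. The $\psi$-classes and the degree~$d$ refer to the coarse curves.
An invariant $\langle\tau_{j_1}(\theta_1)\cdots\tau_{j_k}(\theta_k)\rangle_{g,d}$ vanishes unless
\beq\label{dim}
2g-2+\chi d+k=\sum_{s=1}^k (j_s+\deg\theta_s).
\eeq
So the genus is determined by the other data and needs no parameter. We put
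$\langle\cdots\rangle=\sum_{g,d}Q^d\langle\cdots\rangle_{g,d}$, and write $\langle\cdots\rangle^\bullet$ for the same series with
possibly disconnected domains. Descendants of the twisted classes are collected in
\beq\label{defO}
\OO_{i,a}(z)=m_i\sum_{j\ge0}\frac{(a/m_i)_{j+1}}{z^{j+1+a/m_i}}\,\tau_j(\phi_{i,a}),
\eeq
where $(x)_n=x(x+1)\cdots(x+n-1)$. By convention, the connected function $\langle\OO_{i,a}(z)\OO_{i,m_i-a}(z')\rangle$ includes the unstable term
\beq\label{unstable}
\frac{az+(m_i-a)z'}{z^{a/m_i}\,z'^{\,1-a/m_i}\,(z-z')^2},
\eeq
and so do the disconnected functions built from it. When expanded for $|z|>|z'|$, this term contains none of the products of monomials that occur in~\eqref{defO}. Hence it does not affect the extraction of invariants.

For $N=0$ the theory was solved by Okounkov and Pandharipande~\cite{OP1, OP3}. For $\PP^1$, a trace formula for the $k$-point functions of~$\omega$
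was conjectured in~\cite{DY} and proved in~\cite{DYZ, Marchal}, and an extension to $\PP^1$-orbifolds was suggested in~\cite{DY}.
Huang and Yang~\cite{HY} introduced a \emph{topological difference equation} (TDE) for $\PP^1_{m_1,m_2}$, conjectured the corresponding trace formula,
and proved it for $\PP^1_{m,1}$. Johnson~\cite{Johnson} gave an operator formula for the equivariant theory of one-dimensional toric stacks.
Integrable hierarchies have been found for orbifold lines with $\chi>0$ \cite{MT, CL, MST, CM} and with $\chi=0$ \cite{Milanov}.
The Virasoro constraints for all orbifold curves were recently proved in~\cite{HJKLTW}.
Combined with degeneration, these results give algorithms for individual invariants. As far as we know, no closed formula
in all genera with twisted descendants has appeared for $N\ge3$ or for $\gamma>0$.

To state our formulas we need some notation. For a partition~$\lambda$ put $S(\lambda)=\{\lambda_l-l+\frac12\}_{l\ge1}$.
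Its positive elements $p^+_1>\dots>p^+_\rho$ are the \emph{particles}. The negative half-integers $p^-_1<\dots<p^-_\rho$ missing from it are the \emph{holes}.
The numbers $b^\pm_l=|p^\pm_l|-\frac12$ are the Frobenius coordinates of~$\lambda$.

Fix $m\ge1$. A \emph{colour} is an element of $(\ZZ+\frac12)/m\ZZ$, and we represent it by the number $c$ in its class with $-m<c<0$.
Regularized sums over $S(\lambda)$ are marked by a prime. They are defined by linearity from
\beq\label{defP}
P^c_j=\rsum_{n\in S(\lambda),\; n\equiv c}n^j:=\sum_{p_l^+\equiv c}(p_l^+)^j-\sum_{p_l^-\equiv c}(p_l^-)^j+(-m)^j\zeta\Bigl(-j,-\frac cm\Bigr),\qquad j\ge0,
\eeq
where $\zeta$ is the Hurwitz zeta function. The sum $P_j=\sum_cP^c_j$ does not depend on~$m$, and $P_0=0$. Put
$$
G(y)=\frac{m^{-y/m}}{\Gamma(\frac ym+1)},\qquad G_c(z)=G(z-c-m).
$$
Ratios of Gamma functions are understood as their asymptotic expansions at $+\infty$.

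Consider $k\ge0$ insertions at one orbifold point of order~$m$, with indices $a_1,\dots,a_k$ and variables $z_1,\dots,z_k$, and choose
colours $\bc=(c_1,\dots,c_k)$. Form the lists
$$
{\bf u}=(z_1,\dots,z_k,p_1^+,\dots,p_\rho^+),\qquad {\bf v}=(z_1,\dots,z_k,p_1^-,\dots,p_\rho^-).
$$
The colour $[\,\cdot\,]$ of a half-integer is its class, while $z_s$ has colour $c_s-a_s$ in~${\bf u}$ and colour $c_s$ in~${\bf v}$. Define
\beq\label{defC}
C^{(m)}_{\lambda,\bc}=\prod_{l=1}^\rho(-1)^{b^-_l+\lfloor b_l^-/m\rfloor}\,
G\bigl(m\lfloor \tfrac{b_l^+}m\rfloor\bigr)\,G\bigl(m\lfloor \tfrac{b_l^-}m\rfloor\bigr)\;
\prod_{s=1}^k\frac{G_{c_s-a_s}(z_s)}{G_{c_s}(z_s)}\;
\det\Bigl(\frac{\delta_{[u],[v]}}{u-v}\Bigr)_{u\in{\bf u},\,v\in{\bf v}}.
\eeq
Entries with different colours are zero. In particular this is so when $u$ and $v$ are the same~$z_s$.

Now let $\OO_{i_1,a_1}(z_1),\dots,\OO_{i_k,a_k}(z_k)$ be arbitrary twisted insertions on~$\X$. A \emph{colouring} $\bc$ is a choice of
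a colour $c_s$ modulo $m_{i_s}$ for each~$s$. Let $\bc^{(i)}$ be its part at the $i$th orbifold point, and put
\beq\label{defZ}
Z_{\lambda,\bc}=Q^{|\lambda|}\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^{2-2\gamma-N}\prod_{i=1}^N C^{(m_i)}_{\lambda,\bc^{(i)}},
\qquad U(x)=\sum_{j\ge0}\tilde t_j\frac{x^{j+1}}{(j+1)!}.
\eeq

\begin{theorem}\label{thm1}
For every orbifold curve $\X$ and all $k\ge0$,
\beq\label{main1}
\Bigl\langle e^{\sum_{j\ge0}\tilde t_j\tau_j(\omega)}\prod_{s=1}^k\OO_{i_s,a_s}(z_s)\Bigr\rangle^\bullet
=\sum_{\lambda}\sum_{\bc}Z_{\lambda,\bc}\,\exp\Bigl(\,\rsum_{n\in S(\lambda)}U(n)\Bigr).
\eeq
\end{theorem}

In each degree the sum is finite, and each term is a product. To describe it, put
$$
\kappa(n)=2-2\gamma-\#\{i: m_i\nmid n\},\qquad \beta_s(n)=\delta_{n\equiv c_s-a_s}-\delta_{n\equiv c_s}\quad({\rm mod}\ m_{i_s}).
$$
Let $\beta_s\cdot\beta_t$ be $\sum_c\beta_s(c)\beta_t(c)$ if $i_s=i_t$, and zero otherwise. By Lemma~\ref{product} below, a nonzero $Z_{\lambda,\bc}$ equals
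\beq\label{gas}
\pm\, Q^{|\lambda|}\prod_{\square\in\lambda}h(\square)^{-\kappa(h(\square))}\;\prod_{s<t}(z_s-z_t)^{\beta_s\cdot\beta_t}\;
\prod_{s=1}^k\exp\Bigl(\,\rsum_{n\in S(\lambda)}\beta_s(n)\log(z_s-n)\Bigr).
\eeq
Here $h(\square)$ is the hook length, and logarithms are expanded at $z_s=\infty$. Thus the GW theory of~$\X$ is a discrete Coulomb gas on $\ZZ+\frac12$.
By Riemann--Roch, its exponent $\kappa(n)$ is the symmetrized Euler pairing of $\OO_\X$ with the $n$th power of the canonical bundle.

Descendants of the unit move the sites of this gas. Put $f(x)=x-\sum_{j\ge1}t_jx^j/j!$, and let $x(n)$ be the solution of $f(x)=n$.
It is a power series in the $t_j$ whose coefficients are polynomials in~$n$. Put
$$
\Lambda(n,n')=\log\frac{x(n)-x(n')}{n-n'}.
$$

\begin{theorem}\label{thm2}
For every orbifold curve $\X$ and all $k\ge0$,
\beq\label{main2}
\Bigl\langle e^{\sum_{j\ge1}t_j\tau_j(1)+\sum_{j\ge0}\tilde t_j\tau_j(\omega)}\prod_{s=1}^k\OO_{i_s,a_s}(z_s)\Bigr\rangle^\bullet
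=\sum_{\lambda}\sum_{\bc}Z_{\lambda,\bc}\;e^{\Xi_\lambda}\prod_{s=1}^k\exp\Bigl(\,\rsum_{n\in S(\lambda)}\beta_s(n)\log\frac{z_s-x(n)}{z_s-n}\Bigr),
\eeq
where
$$
\Xi_\lambda=\rsum_{n\in S(\lambda)}\Bigl(U(x(n))-\chi\int_0^n\Lambda(n,n')\,dn'\Bigr)
+\frac12\rsum_{n\in S(\lambda)}\;\rsum_{n'\in S(\lambda)}\kappa(n-n')\,\Lambda(n,n').
$$
\end{theorem}

The string equation removes $\tau_0(1)$. So Theorem~\ref{thm2} gives all descendant invariants with even classes, and for $\gamma=0$ it gives all descendant invariants.
We do not treat odd classes. The proof uses the Virasoro constraints of~\cite{HJKLTW}.
For smooth curves, a description of the descendants of the unit in terms of partitions was proposed by Nekrasov~\cite{Nekrasov}.

Our third result concerns the \emph{elliptic orbifold lines} $\PP^1_{2,2,2,2}$, $\PP^1_{3,3,3}$, $\PP^1_{2,4,4}$, $\PP^1_{2,3,6}$, for which $\chi=0$.
Let $r=2,3,4,6$ respectively, and put $q=Q^r$. Call a colouring $\bc$ \emph{admissible} if $Z_{\lambda,\bc}\ne0$ for some~$\lambda$.
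We will see that these $\lambda$ are exactly the partitions with a certain $r$-core $\lambda(\bc)$.
In what follows $j$ runs through the colours modulo~$r$. Let $rA_j$ be the least element of $j+r\ZZ$ that is not in $S(\lambda(\bc))$. Put
$$
B_j=\{s:\ j\equiv c_s-1,\ c_s-2,\ \dots,\ \text{or }\ c_s-a_s \ ({\rm mod}\ m_{i_s})\},\qquad \alpha_j=A_j-A_{j+1}+|B_j|.
$$
Note that $\alpha_j\notin\ZZ$. Introduce a variable $u_{s,j}$ for each $s\in B_j$. Let $D_j$ be the collection of pairs $(e,w)$ consisting of
$(\alpha_j,1)$ and the $(-1,e^{u_{s,j}})$, $s\in B_j$. Define
\begin{align}
\Omega_\bc&=\prod_j\Bigl(\prod_{s<t\in B_j}(e^{u_{s,j}}-e^{u_{t,j}})\prod_{s\in B_j}(e^{u_{s,j}}-1)^{-\alpha_j}e^{A_ju_{s,j}}\Bigr),\\
\Theta_\bc&=\prod_{n\ge1}\Bigl(\frac1{1-q^{rn}}\prod_j\prod_{(e,w)\in D_j}\prod_{(e',w')\in D_{j+n}}\Bigl(1-q^n\frac w{w'}\Bigr)^{ee'}\Bigr).\label{Theta}
\end{align}
Up to elementary factors, $\Theta_\bc$ is a product of powers of Jacobi theta functions with nome~$q^r$, at arguments shifted by $r$-torsion points.
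Let $\LL$ be the formal Laplace transform, which replaces $u_{s,j}^\sigma$ by $\Gamma(\sigma+1)(z_s/r)^{-\sigma-1}$ in each variable.

\begin{theorem}\label{thm3}
For an elliptic orbifold line and all $k\ge0$,
\beq\label{main3}
\Bigl\langle\prod_{s=1}^k\OO_{i_s,a_s}(z_s)\Bigr\rangle^\bullet=\sum_{\bc\ {\rm admissible}}Z_{\lambda(\bc),\bc}\;\frac{\LL[\Omega_\bc\Theta_\bc]}{\LL[\Omega_\bc]}.
\eeq
\end{theorem}

This is a finite sum which contains all degrees and all genera. Descendants of~$\omega$ are added to it by taking constant terms, as explained at the end of Section~\ref{elliptic}.
Theorem~\ref{thm3} is an analogue, for the twisted sectors, of the Bloch--Okounkov formula for the elliptic curve \cite{BO, OP1}.
Without twisted insertions, the weight~\eqref{gas} and its expression by vertex operators are due to Eskin--Okounkov~\cite{EO} and Engel~\cite{Engel}.
The genus zero potentials of $\PP^1_{2,2,2,2}$ and $\PP^1_{3,3,3}$ were found in~\cite{ST}, and quasi-modularity in higher genus was studied in \cite{KS, MR}.

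The main step is the proof of~\eqref{defC}. Degeneration reduces Theorem~\ref{thm1} to a single orbifold point.
The descendants of~$\omega$ separate partitions, so the contribution of that point is a multiple residue of a correlation function of $\PP^1_{m,1}$.
We compute this residue from the TDE.

The paper is organized as follows. In Section~\ref{tde} we find the residues of the solutions to the TDE.
In Sections~\ref{proof1}, \ref{unit} and~\ref{elliptic} we prove Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}.
In Section~\ref{examples} we compare the formulas with known invariants.

\section{Residues of the solutions to the TDE}\label{tde}
In this section $\X=\PP^1_{m,1}$ with $m\ge2$. Write $\OO_a=\OO_{1,a}$ for $a<m$, and
$$
\OO_m(z)=\sum_{j\ge0}(j+1)!\,z^{-j-2}\,\tau_j(\omega).
$$
Let $e_{i,j}$ be the matrix units of size $m+1$. The TDE is
\beq\label{TDE}
M(z-1)W(z)=W(z)M(z),\qquad W(z)=\Bigl(z-\frac12\Bigr)e_{1,m}+\sum_{i=2}^me_{i,i-1}+Q^{\frac12}(e_{m+1,m}-e_{1,m+1}).
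\eeq

\begin{prop}[{\cite[Theorems 1 and 3]{HY}}]\label{HYthm}
For $1\le a\le m$, equation~\eqref{TDE} has a unique solution $M_a(z)$ which is $z^{1-a/m}$ times a power series in $z^{-1}$ with constant term $\sum_{j=1}^ae_{j,m-a+j}$.
For $k\ge2$ and $1\le a_1,\dots,a_k\le m$,
\beq\label{trace}
\langle\OO_{a_1}(z_1)\cdots\OO_{a_k}(z_k)\rangle
=-\sum_{\sigma\in S_k/C_k}\frac{\Tr\, M_{a_{\sigma(1)}}(z_{\sigma(1)})\cdots M_{a_{\sigma(k)}}(z_{\sigma(k)})}{\prod_{s=1}^k(z_{\sigma(s)}-z_{\sigma(s+1)})}
-\frac{m\,\delta_{k,2}\,\delta_{a_1,m}\,\delta_{a_2,m}}{(z_1-z_2)^2},
\eeq
where $C_k$ is the cyclic group and $\sigma(k+1)=\sigma(1)$.
\end{prop}

To pass from~\cite{HY} to this form, set their degree parameter equal to~$1$ and use~\eqref{dim}. Their parameter $s=1/\epsilon$ becomes $Q^{m/(m+1)}$.
Their $W$ and $M_a$ are multiplied by $s^{1/m-1}$ and $s^{a/m-1}$, and are conjugated by ${\rm diag}(s^{1/m},\dots,s^{m/m},s^{(m+1)/2m})$.
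The rest of their correction for $k=2$ is the term~\eqref{unstable}.

We relabel the index $i\in\{1,\dots,m\}$ by the colour $\frac12-i$, and the index $m+1$ by~$*$.

\begin{lemma}\label{residues}
For $a<m$ we have
\beq\label{Ma0}
M_a(z)=\sum_c\frac{G_{c-a}(z)}{G_c(z)}\,e_{c-a,c}+O(Q^{\frac12}).
\eeq
The matrix $M_m(z)$ is a power series in $Q^{1/2}$ whose coefficients are rational functions with at most simple poles, located in $\ZZ+\frac12$.
For an integer $b\ge0$,
\begin{align}
\Res_{z=b+\frac12}M_m(z)&=Q^{b+\frac12}\Bigl(-\frac{G(m\lfloor b/m\rfloor)}{b!}\,e_{[b+\frac12],*}+O(Q^{\frac12})\Bigr),\label{res+}\\
\Res_{z=-b-\frac12}M_m(z)&=Q^{b+\frac12}\Bigl((-1)^{b+\lfloor b/m\rfloor}\frac{G(m\lfloor b/m\rfloor)}{b!}\,e_{*,[-b-\frac12]}+O(Q^{\frac12})\Bigr).\label{res-}
\end{align}
\end{lemma}

\begin{proof}
Put $y=z-\frac12$. Suppose that
\beq\label{scalar}
\psi(y-m)-y\psi(y)+Q\psi(y+1)=0,\qquad \psi^*(y+m)-y\psi^*(y)+Q\psi^*(y-1)=0.
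\eeq
The column and the row
$$
\vec\psi=\bigl(\psi(y-m+1),\dots,\psi(y),Q^{\frac12}\psi(y+1)\bigr)^T,\qquad
\vec\psi^{\,*}=\bigl(\psi^*(y+1),\dots,\psi^*(y+m),-Q^{\frac12}\psi^*(y)\bigr)
$$
satisfy $\vec\psi(y-1)=W\vec\psi(y)$ and $\vec\psi^{\,*}(y-1)W=\vec\psi^{\,*}(y)$. Hence $\vec\psi\,\vec\psi^{\,*}$ solves~\eqref{TDE}.
Using $G(y-m)=yG(y)$, one checks term by term that the following series (cf.~\cite[Section~3]{HY}) solve~\eqref{scalar}:
\begin{align*}
\psi_A&=\sum_{j\ge0}\frac{(-Q)^j}{j!}G(y+j), &\psi_A^*&=\sum_{j\ge0}\frac{Q^j}{j!\,G(y-j-m)},\\
\psi_B&=Q^{-y}\sum_{j\ge0}\frac{Q^{mj}}{m^jj!}\Gamma(y-mj), &\psi_B^*&=Q^{y}\sum_{j\ge0}\frac{(-1)^jQ^{mj}}{m^jj!\,\Gamma(y+mj+1)}.
\end{align*}

For $i,i'\le m$, the entry $(i,i')$ of $\vec\psi_A\vec\psi_A^{\,*}$ is
$$
\sum_{j,j'\ge0}\frac{(-1)^jQ^{j+j'}}{j!\,j'!}\,\frac{G(y-m+i+j)}{G(y-m+i'-j')}.
$$
The last ratio is $z^{(i'-i-j-j')/m}(1+O(z^{-1}))$. The last row and the last column are $O(Q^{1/2})$ and contain only negative powers of~$z$.
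The terms with exponents in $-a/m+\ZZ$ form a solution of~\eqref{TDE} by themselves. For $a<m$ their highest exponent is $1-a/m$.
Only $j=j'=0$ contributes to its coefficient, because $\sum_{j+j'=n}(-1)^j/(j!j'!)=0$ for $n>0$.
So this coefficient is $\sum_{i=1}^ae_{i,m-a+i}$, and by uniqueness the solution is~$M_a$. Setting $Q=0$ gives~\eqref{Ma0}.

Each term in an entry of $\vec\psi_B\vec\psi_B^{\,*}$ is a constant divided by a product of consecutive factors $y+n$, $n\in\ZZ$.
Moreover $\vec\psi_B\vec\psi_B^{\,*}=-e_{*,*}+O(z^{-1})$. By uniqueness $M_m=I+\vec\psi_B\vec\psi_B^{\,*}$. For $n\in\ZZ$,
$$
\Res_{y=n}\psi_B=[t^n]\,e^{t^m/m-Q/t},\qquad \psi_B^*(n)=[t^n]\,e^{Qt-t^{-m}/m}.
$$
Let $n=b\ge0$. At $Q=0$ the residue of the column has one nonzero entry. It equals $G(m\lfloor b/m\rfloor)$ and has index $[b+\frac12]$.
The row is $-Q^{b+1/2}e_*^T/b!+O(Q^{b+1})$. This gives~\eqref{res+}.

Let $n=-b-1$. The residue of the column is $Q^{1/2}(-Q)^be_*/b!+O(Q^{b+1})$. At $Q=0$ the row has one nonzero entry.
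It equals $(-1)^{\lfloor b/m\rfloor}G(m\lfloor b/m\rfloor)$ and has index $[-b-\frac12]$. This gives~\eqref{res-}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
Blow up $C\times\mathbb A^1$ at the $N$ chosen points of the central fibre. Then take the $m_i$th root stack along the proper transform of the $i$th constant section.
This degenerates $\X$ into the smooth curve~$C$ with $N$ copies of $\PP^1_{m_i,1}$ attached at ordinary points.
The twisted classes specialize to the attached lines, and we let $\omega$ specialize to~$C$.

We use two known results. The first is the degeneration formula \cite{Li, AF}. In degree~$d$ it expresses a disconnected invariant of~$\X$
as the sum, over partitions $\mu^1,\dots,\mu^N$ of~$d$, of the products of the disconnected relative invariants of the components, with the weight
$\prod_i\mathfrak z(\mu^i)$. Here $\mathfrak z(\mu)$ is the order of the centralizer of a permutation of cycle type~$\mu$.
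The second is the GW/Hurwitz correspondence~\cite{OP1}:
$$
\Bigl\langle\prod_l\tau_{j_l}(\omega),\mu^1,\dots,\mu^N\Bigr\rangle^{\bullet\,C}_d
=\sum_{|\lambda|=d}\Bigl(\frac{\dim\lambda}{d!}\Bigr)^{2-2\gamma}\prod_l\frac{P_{j_l+1}}{(j_l+1)!}\prod_{i=1}^N\frac{d!\,\chi^\lambda_{\mu^i}}{\mathfrak z(\mu^i)\dim\lambda},
$$
where $\chi^\lambda_\mu$ is a character value of the symmetric group.

For given twisted insertions on $\PP^1_{m,1}$, let $\widehat C^{(m)}_\lambda$ be the sum over~$\mu$ of $\chi^\lambda_\mu$ times the disconnected
invariant relative to an ordinary point with profile~$\mu$. The terms~\eqref{unstable} are included. The two results show that the left-hand side of~\eqref{main1} equals
\beq\label{degen}
\sum_\lambda Q^{|\lambda|}\Bigl(\frac{\dim\lambda}{|\lambda|!}\Bigr)^{2-2\gamma-N}\exp\Bigl(\,\rsum_{n\in S(\lambda)}U(n)\Bigr)\prod_{i=1}^N\widehat C^{(m_i)}_\lambda .
\eeq
The factors $\widehat C^{(m)}_\lambda$ do not depend on~$\X$. So Theorem~\ref{thm1} follows from the next proposition.

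\begin{prop}\label{cap}
We have $\widehat C^{(m)}_\lambda=\sum_\bc C^{(m)}_{\lambda,\bc}$.
\end{prop}

\begin{proof}
Apply~\eqref{degen} to $\X=\PP^1_{m,1}$. Let $\OO'(w)$ be $\OO_m(w)$ minus the scalar series $\sum_{j\ge1}P_j(\emptyset)w^{-j-1}$.
Among the connected functions, this subtraction changes only the one-point function. Inserting $\OO'(w)$ multiplies the term of~\eqref{degen} indexed by a partition by
$$
\sum_l\frac1{w-p_l^+}-\sum_l\frac1{w-p_l^-},
$$
where $p_l^\pm$ are the particles and holes of that partition.

Fix $\lambda$, and let $R$ be the residue of
\beq\label{bigcorr}
\Bigl\langle\prod_{l=1}^\rho\OO'(w_l^+)\prod_{l=1}^\rho\OO'(w_l^-)\prod_{s=1}^k\OO_{a_s}(z_s)\Bigr\rangle^\bullet
\eeq
at $w_l^\pm=p^\pm_l(\lambda)$, $l=1,\dots,\rho$. Only partitions that have all these particles and holes contribute, and $\lambda$ is the unique smallest one. Hence
\beq\label{R1}
R=(-1)^\rho\, Q^{|\lambda|}\,\frac{\dim\lambda}{|\lambda|!}\,\widehat C^{(m)}_\lambda+O(Q^{|\lambda|+1}).
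\eeq

We now compute $R$ by expanding~\eqref{bigcorr} into connected functions and using~\eqref{trace}.
After clearing the differences of the variables from the denominators, each coefficient in $Q$ and the $z_s$ is rational in the $w_l^\pm$.
So the residues may be taken term by term. Note that $|\lambda|=\sum_l(|p_l^+|+|p_l^-|)$.
By Lemma~\ref{residues}, the residue of $M_m$ at a half-integer~$p$ is $O(Q^{|p|})$. The following observations simplify the coefficient of $Q^{|\lambda|}$.
\begin{itemize}
\item Components without marked points give a factor $1+O(Q)$.
\item The last term of~\eqref{trace} has no residue at the chosen points.
\item For $a<m$ we have $\langle\OO_a(z)\rangle=O(Q)$, since a cyclic cover cannot be branched over exactly one point.
\item By~\eqref{degen}, the residue of $\langle\OO'(w)\rangle$ at $p$ is $O(Q^{|p|+1/2})$.
\end{itemize}
So only products of traces of length at least two contribute. In them, every matrix may be replaced by its leading term from Lemma~\ref{residues}.

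Denote the points $p^+_l,p^-_l,z_s$ by $\zeta_\nu$, and the corresponding leading matrices by~$X_\nu$.
Products of traces are indexed by permutations~$\sigma$ without fixed points. A cycle of length~$\ell$ contributes
$(-1)^{\ell-1}\Tr(X_\nu X_{\sigma(\nu)}\cdots)/\prod(\zeta_{\sigma(\nu)}-\zeta_\nu)$. All $X_\nu$ have zero diagonal. Therefore the coefficient of $Q^{|\lambda|}$ in~$R$ is
$$
\sum_{(i_\nu),(j_\nu)}\ \prod_\nu (X_\nu)_{i_\nu j_\nu}\,\det\Bigl(\frac{\delta_{j_\nu,i_{\nu'}}}{\zeta_{\nu'}-\zeta_\nu}\Bigr)_{\nu,\nu'}.
$$
The pair $(i_\nu,j_\nu)$ is $([p_l^+],*)$ for a particle, $(*,[p_l^-])$ for a hole, and $(c_s-a_s,c_s)$ for~$z_s$.
Interchanging the columns of the particles with those of the holes makes the matrix block diagonal. Its determinant is thus
$$
\det\Bigl(\frac1{p^+_l-p^-_{l'}}\Bigr)\,\det\Bigl(\frac{\delta_{[u],[v]}}{u-v}\Bigr).
$$
By Frobenius' formula, $\dim\lambda/|\lambda|!=\det\bigl(1/(p_l^+-p_{l'}^-)\bigr)/\prod_lb_l^+!\,b_l^-!$.
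Inserting the entries from \eqref{Ma0}--\eqref{res-}, we find that the coefficient is
$(-1)^\rho\frac{\dim\lambda}{|\lambda|!}\sum_\bc C^{(m)}_{\lambda,\bc}$. Compare with~\eqref{R1}.
\end{proof}

This proves Theorem~\ref{thm1}. We next derive the product form~\eqref{gas}.
Let $n_c(\lambda)$ be the number of particles minus the number of holes of colour~$c$. Stirling's series gives
\beq\label{stirling}
\frac{G_{c'}(z)}{G_c(z)}=z^{(c'-c)/m}\exp\Bigl(-\sum_{j\ge1}\frac{P^{c'}_j(\emptyset)-P^c_j(\emptyset)}{jz^j}\Bigr),\qquad P^c_0(\lambda)=n_c(\lambda)+\frac12+\frac cm .
\eeq

\begin{lemma}\label{product}
$C^{(m)}_{\lambda,\bc}$ vanishes unless $n_c(\lambda)+\sum_s\beta_s(c)=0$ for every colour~$c$. If these equations hold, then
$$
C^{(m)}_{\lambda,\bc}=\varepsilon(\lambda,\bc)\prod_{\square:\ m\mid h(\square)}\frac1{h(\square)}\ \prod_{s<t}(z_s-z_t)^{\beta_s\cdot\beta_t}\ 
\prod_s\exp\Bigl(\,\rsum_{n\in S(\lambda)}\beta_s(n)\log(z_s-n)\Bigr)
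$$
with $\varepsilon(\lambda,\bc)=\pm1$. If an element $n\in S(\lambda)$ is replaced by a larger number $\bar n\notin S(\lambda)$ of the same colour, then $\varepsilon$ is multiplied by
$(-1)^e$, where $e$ is the number of elements of $S(\lambda)$ of other colours between $n$ and~$\bar n$.
\end{lemma}

\begin{proof}
Sorted by colours, the matrix in~\eqref{defC} is block diagonal. The equations say that the blocks are square. Evaluate each block by Cauchy's formula.
The factors involving the $z_s$, together with~\eqref{stirling}, give the last two products.
The hook lengths are the positive differences $n-n'$ with $n\in S(\lambda)$ and $n'\notin S(\lambda)$.
Split these pairs according to the signs of $n$ and~$n'$. This gives
$$
\prod_{m\mid h(\square)}\frac1{h(\square)}=\prod_lG\bigl(m\lfloor \tfrac{b_l^+}m\rfloor\bigr)G\bigl(m\lfloor \tfrac{b_l^-}m\rfloor\bigr)\,
\frac{\prod_{l<l'}|p_l^+-p_{l'}^+|\prod_{l<l'}|p_l^--p_{l'}^-|}{\prod_{l,l'}(p_l^+-p_{l'}^-)},
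$$
where only pairs of equal colour occur in the fraction. These are the remaining factors.

Thus $\varepsilon$ is the sign of~\eqref{defC} for real $z_1>\dots>z_k\gg0$. It suffices to prove the sign rule for $\bar n=n+m$. There are three cases.

If $n>0$, a particle moves past no point of its colour, so no Cauchy factor changes sign. Reordering the particles gives $(-1)^e$.

If $\bar n<0$, a hole moves from $\bar n$ to~$n$. The prefactor in~\eqref{defC} is multiplied by $(-1)^{m+1}$, and reordering the holes gives $(-1)^{m-1-e}$.

If $n<0<\bar n$, a particle $\bar n$ and a hole $n$ are created. Appending them as the last row and column multiplies the determinant by a positive number.
The prefactor gives $(-1)^b$, where $b$ is the number of half-integers in $(n,0)$. Reordering gives one sign for each particle in $(0,\bar n)$ and one for each hole in $(n,0)$.
The total is again $(-1)^e$.
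\end{proof}

Formula~\eqref{gas} follows, since $\dim\lambda/|\lambda|!=\prod_\square h(\square)^{-1}$.

\section{Descendants of the unit}\label{unit}
In this section we prove Theorem~\ref{thm2}.

For an orbifold point of order~$m$ introduce variables $T_n$, $n\ge1$, $m\nmid n$, where $T_{a+mj}$ is coupled to $m(a/m)_{j+1}\tau_j(\phi_{i,a})$.
Put $\alpha_n=\p/\p T_n$ and $\alpha_{-n}=nT_n$, and define
$$
\mathcal A_a(z)=\sum_{n\equiv a\ ({\rm mod}\ m)}\alpha_nz^{-n/m-1},\qquad
\ell_k=\frac1{2m}\sum_{m\nmid n}:\!\alpha_n\alpha_{mk-n}\!:+\,\delta_{k,0}\frac{m^2-1}{24m}.
$$
The contraction of $\mathcal A_a(z)$ with $\mathcal A_{m-a}(z')$ is~\eqref{unstable}. By the \emph{correlators} of a power series in~$T$ we mean the result of applying
$\prod_s\mathcal A_{a_s}(z_s)$ and setting $T=0$. They determine the series.

Let $\mathcal Z$ be the generating series of the disconnected invariants of~$\X$, in the variables $t_j$ $(j\ge1)$, $\tilde t_j$ $(j\ge0)$ and the $T$'s of all orbifold points.
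Its correlators are the left-hand sides of~\eqref{main2}. The Virasoro constraints for~$\X$ were formulated in~\cite{JT} and proved in~\cite{HJKLTW}; the case $N=0$ is~\cite{OP3}.
With the variables of $\tau_0(1)$ and of the odd classes set to zero, they state that $L_k\mathcal Z=0$ for $k\ge0$, where
\beq\label{Vir}
L_k=\mathcal D_k+\chi\sum_{l\ge1}\frac{t_l-\delta_{l,1}}{(l-1)!}\Bigl(\frac1l+\dots+\frac1{l+k}\Bigr){\bf p}_{k+l}+\frac\chi2\sum_{j=1}^{k-1}{\bf p}_j{\bf p}_{k-j}+\sum_{i=1}^N\ell_k^{(i)}.
\eeq
Here ${\bf p}_j=j!\,\p/\p\tilde t_{j-1}$ and
$$
\mathcal D_k=\sum_{l\ge1}(l)_{k+1}(t_l-\delta_{l,1})\frac\p{\p t_{l+k}}+\sum_{l\ge0}(l+1)_{k+1}\,\tilde t_l\frac{\p}{\p\tilde t_{l+k}}.
$$
Since $L_k$ contains the term $-(k+1)!\,\p/\p t_{k+1}$, induction on the degree in~$t$ shows that these equations determine $\mathcal Z$ from its value at $t=0$.

\begin{lemma}\label{ward}
Fix $m$ and $\lambda$. Regard $P^c_j$, $j\ge1$, as independent variables, keep $P^c_0=P^c_0(\lambda)$, and put $P_j=\sum_cP^c_j$.
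There is a power series $\tau_\lambda(T;P)$ whose correlators are
\beq\label{corrP}
\sum_\bc C^{(m)}_{\lambda,\bc}\prod_s\exp\Bigl(-\sum_c\beta_s(c)\sum_{j\ge1}\frac{P^c_j-P^c_j(\lambda)}{jz_s^j}\Bigr).
\eeq
For $k\ge0$ it satisfies
\beq\label{wardeq}
\ell_k\tau_\lambda=\Bigl(\sum_c\sum_{j\ge1}jP^c_{j+k}\frac\p{\p P^c_j}+\frac12\sum_c\sum_{j=0}^kP^c_jP^c_{k-j}-\frac1{2m}\sum_{j=0}^kP_jP_{k-j}\Bigr)\tau_\lambda .
\eeq
\end{lemma}

\begin{proof}
Take free fermions $\eta_c(z),\eta^*_c(z)$, one pair for each colour, with $\langle0|\eta_c(u)\eta^*_{c'}(v)|0\rangle=\delta_{c,c'}/(u-v)$.
Let $J^c_j$ be the modes of $:\!\eta_c\eta_c^*\!:$, with $J^c_0$ shifted by $\frac12+\frac cm$.
We recall the relation between the homogeneous and the principal bosonizations of this Fock space (see e.g.~\cite{tKL}). The fields
$$
\mathcal A_a(z)=\sum_cz^{(c'-c)/m}\eta_{c'}(z)\eta^*_c(z),\qquad c'\equiv c-a,
$$
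realize the operators $\alpha_n$ with $m\nmid n$. The operators $\alpha_{mj}=\sum_cJ^c_j$ commute with them, and $\langle0|\alpha_{-n}=0$ for $n>0$.
The two bosonizations have the same Virasoro generators:
\beq\label{sugawara}
\ell_k+\frac1{2m}\sum_{j\in\ZZ}:\!\alpha_{mj}\alpha_{m(k-j)}\!:\ =\frac12\sum_c\sum_{j\in\ZZ}:\!J^c_jJ^c_{k-j}\!:.
\eeq

Put $|P\rangle=\exp(\sum_{c}\sum_{j\ge1}P^c_jJ^c_{-j}/j)|{\bf n}\rangle$, where $|{\bf n}\rangle$ is the ground state with charges $n_c(\lambda)$.
By Wick's theorem, the determinant in~\eqref{defC} is
$$
\langle0|\prod_s\eta_{c_s-a_s}(z_s)\eta^*_{c_s}(z_s)\prod_l\eta_{[p_l^+]}(p_l^+)\eta^*_{[p_l^-]}(p_l^-)|0\rangle .
$$
By bosonization, the last product applied to $|0\rangle$ is a multiple of $|P(\lambda)-P(\emptyset)\rangle$.
Conjugation by $\exp(\sum P^c_jJ^c_{-j}/j)$ multiplies $\eta_c(z)$ by $\exp(-\sum_j P^c_jz^{-j}/j)$, and multiplies $\eta^*_c(z)$ by the inverse factor.
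In view of~\eqref{stirling}, the series~\eqref{corrP} therefore equals $\langle0|\prod_s\mathcal A_{a_s}(z_s)|P\rangle$ times a constant that depends only on~$\lambda$ and~$m$.
Let $\tau_\lambda$ be this constant times $\langle0|\exp(\sum_n T_n\alpha_n)|P\rangle$.

On $|P\rangle$, the operator $J^c_j$ acts as $P^c_j$ for $j\ge0$, and $J^c_{-j}$ acts as $j\,\p/\p P^c_j$ for $j\ge1$.
The operators $\alpha_{-mj}$, $j\ge1$, annihilate $\langle0|\exp(\sum_n T_n\alpha_n)$. Now~\eqref{wardeq} follows from~\eqref{sugawara}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For each $\lambda$ put
$$
\mathcal Z_\lambda=e^{\Xi_\lambda}\prod_{i=1}^N\tau_\lambda(T^{(i)};P^{(i)}),\qquad
P^{(i),c}_j=\rsum_{n\in S(\lambda),\ n\equiv c\ ({\rm mod}\ m_i)}x(n)^j .
$$
By~\eqref{corrP}, the right-hand sides of~\eqref{main2} are the correlators of $\sum_\lambda Q^{|\lambda|}(\dim\lambda/|\lambda|!)^{2-2\gamma-N}\mathcal Z_\lambda$.
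By Theorem~\ref{thm1} this series equals $\mathcal Z$ at $t=0$. So it is enough to show that $L_k\mathcal Z_\lambda=0$.

Write $P_j=\sum'_nx(n)^j$. Then ${\bf p}_j$ acts on $\mathcal Z_\lambda$ as multiplication by~$P_j$.
The derivation $\mathcal D_k$ sends $f$ to $x^{k+1}f'$ and $U$ to $x^{k+1}U'$. Hence
$$
\mathcal D_k\,x(n)=-x(n)^{k+1},\qquad \mathcal D_k\,U(x(n))=0,\qquad \mathcal D_k\Lambda(n,n')=-\sum_{j=0}^kx(n)^jx(n')^{k-j}.
$$
We consider the three parts of $\mathcal D_k\mathcal Z_\lambda$ that remain.

First, $\mathcal D_kP^{(i),c}_j=-jP^{(i),c}_{j+k}$. So the action of $\mathcal D_k$ on the factors $\tau_\lambda$ cancels the first sum in~\eqref{wardeq}.

Second, $\kappa(n)=2-2\gamma-N+\sum_i\delta_{m_i\mid n}$. So $\mathcal D_k$ applied to the double sum in $\Xi_\lambda$ gives
$$
-\frac{2-2\gamma-N}2\sum_{j=0}^kP_jP_{k-j}-\frac12\sum_{i,c}\sum_{j=0}^kP^{(i),c}_jP^{(i),c}_{k-j}.
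$$
As $P_0=0$ and $\chi=2-2\gamma-N+\sum_i1/m_i$, this cancels the other two sums in~\eqref{wardeq} together with the third term of~\eqref{Vir}.

Third, the substitution $n'=f(y)$ gives, with $x=x(n)$,
$$
-\mathcal D_k\int_0^n\Lambda(n,n')\,dn'=\int_0^{x}\sum_{j=0}^kx^{k-j}y^jf'(y)\,dy
=-\sum_{l\ge1}\frac{t_l-\delta_{l,1}}{(l-1)!}\Bigl(\frac1l+\dots+\frac1{l+k}\Bigr)x^{k+l}.
$$
After multiplication by $\chi$ and summation over~$n$, this cancels the second term of~\eqref{Vir}. Thus $L_k\mathcal Z_\lambda=0$.
\end{proof}

\section{Elliptic orbifold lines}\label{elliptic}
In this section we prove Theorem~\ref{thm3}. In each of the four cases all $m_i$ divide~$r$, one of them equals~$r$, and
\beq\label{cartan}
\kappa(n)=2\delta_{n\equiv0}-\delta_{n\equiv1}-\delta_{n\equiv-1}\qquad({\rm mod}\ r).
\eeq
This is the Cartan matrix of a cyclic quiver, so the gas~\eqref{gas} has the form of a trace of $r$ vertex operators (cf.~\cite{NO, CO}).
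We will show that the twisted insertions become Laplace transforms of fermions in this trace.

Consider the charge zero Fock space of one fermion, with its basis $|\mu\rangle$ of partitions and its currents~$J_n$ (see~\cite{Okounkov}).
For a finite collection $D$ of pairs $(e,w)$ put
$$
\V(D)=\exp\Bigl(\sum_{n\ge1}\frac{J_{-n}}n\sum_{(e,w)\in D}e\,w^{-n}\Bigr)\exp\Bigl(-\sum_{n\ge1}\frac{J_n}n\sum_{(e,w)\in D}e\,w^n\Bigr).
$$
Put also
$$
\mathcal N_{\mu\nu}(\alpha)=\langle\mu|\V(\{(\alpha,1)\})|\nu\rangle,\qquad Y_\mu(\xi)=\prod_{l\ge1}\frac{\xi-\mu_l+l}{\xi+l}.
$$

\begin{lemma}\label{link}
Let $\alpha\notin\ZZ$, and let $D$ consist of $(\alpha,1)$ and $(-1,e^{u_1}),\dots,(-1,e^{u_k})$. Put
$\Omega=\prod_{s<t}(e^{u_s}-e^{u_t})\prod_s(e^{u_s}-1)^{-\alpha}$, and let $\LL_\xi$ replace $u_s^\sigma$ by $\Gamma(\sigma+1)\xi_s^{-\sigma-1}$. Then
\beq\label{linkeq}
\frac{\LL_\xi\bigl[\Omega\,\langle\mu|\V(D)|\nu\rangle\bigr]}{\LL_\xi[\Omega]}=\mathcal N_{\mu\nu}(\alpha-k)\prod_{s=1}^k\frac{Y_\mu(\xi_s)}{Y_\nu(\xi_s+\alpha-k)}.
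\eeq
\end{lemma}

\begin{proof}
Take $K$ large. Put $x_l=\mu_l-l+K$ for $l\le K$, and $y_l=\nu_l-l+K+k$ for $l\le K+k$. With $H_x(\alpha)=\Gamma(x+\alpha)/(\Gamma(\alpha)\Gamma(x+1))$ define
$$
R_y(w)=\sum_{n=0}^yH_{y-n}(-\alpha)\,w^n,\qquad E(x,y)=\sum_{n=0}^yH_{x-n}(\alpha)\,H_{y-n}(-\alpha).
$$
Let $\Delta_{\mu\nu}$ be the determinant of size $K+k$ with the rows $(E(x_l,y_{l'}))_{l'}$ and $(R_{y_{l'}}(w_s))_{l'}$, where $w_s=e^{u_s}$.
By the Jacobi--Trudi and Cauchy--Binet formulas, it is a matrix element of the operator
$$
e^{\alpha\sum J_{-n}/n}\,\eta^*(w_1^{-1})\cdots\eta^*(w_k^{-1})\,e^{-\alpha\sum J_n/n},
$$
up to a monomial in the $w_s$ and a sign, both independent of $\mu,\nu$. Here $\eta^*$ is the fermion that removes a particle. Bosonizing the fermions, we get
\beq\label{bos}
\Delta_{\mu\nu}=\Delta_{\emptyset\emptyset}\,\langle\mu|\V(D)|\nu\rangle,\qquad \Delta_{\emptyset\emptyset}=\pm\prod_{s<t}(w_s-w_t)\prod_sw_s^K .
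\eeq

For integers $x,y\ge0$, $E(x,y)$ is the coefficient of $v^xv'^y$ in $(1-v)^{-\alpha}(1-v')^\alpha/(1-vv')$.
The operator $v\p_v-v'\p_{v'}+\alpha$ maps this function to $\alpha(1-v)^{-\alpha-1}(1-v')^{\alpha-1}$. Hence
\beq\label{cauchy}
E(x,y)=\frac{\alpha\,H_x(1+\alpha)\,H_y(1-\alpha)}{x-y+\alpha}.
\eeq
After division by $H_x(\alpha)$ both sides are rational in~$x$, so~\eqref{cauchy} holds for all~$x$. The beta integral gives
$$
\LL_\xi\bigl[(e^u-1)^{-\alpha}e^{-Ku}R_y(e^u)\bigr]=\Gamma(\alpha)\Gamma(1-\alpha)\,E(\xi+K,y).
$$
By~\eqref{bos} and~\eqref{cauchy}, the numerator in~\eqref{linkeq} is therefore a Cauchy determinant, up to factors depending on a single row or column.
Its rows are indexed by the points $x_l$ and $\xi_s+K$, and its columns by the $y_l-\alpha$.
Dividing by the case $\mu=\nu=\emptyset$, we obtain a constant times the product in~\eqref{linkeq}.
The constant is found by comparing the terms of lowest degree in~$u$. It is $\langle\mu|\V(D)|\nu\rangle$ at $u=0$, that is, $\mathcal N_{\mu\nu}(\alpha-k)$.
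\end{proof}

Fix an admissible colouring~$\bc$. By Lemma~\ref{product}, whether $Z_{\lambda,\bc}\neq0$ depends only on the charges $n_j(\lambda)$ modulo~$r$, and an orbifold point of order~$r$ determines them.
So the contributing partitions are those with a fixed $r$-core $\lambda^0=\lambda(\bc)$. They correspond to $r$-tuples of partitions $(\mu^j)$ by
$$
S(\lambda)\cap(j+r\ZZ)=\{r(A_j+\mu^j_l-l)\}_{l\ge1},\qquad |\lambda|=|\lambda^0|+r\sum_j|\mu^j|.
$$

\begin{lemma}\label{necklace}
For such $\lambda$,
$$
\frac{Z_{\lambda,\bc}}{Z_{\lambda^0,\bc}}=\prod_j\Bigl(q^{|\mu^j|}\,\mathcal N_{\mu^j\mu^{j+1}}(A_j-A_{j+1})\prod_{s\in B_j}\frac{Y_{\mu^j}(z_s/r-A_j)}{Y_{\mu^{j+1}}(z_s/r-A_{j+1})}\Bigr).
$$
\end{lemma}

\begin{proof}
We have $\beta_s(j)=\delta_{s\in B_j}-\delta_{s\in B_{j-1}}$. Hence the factors containing the $z_s$ agree with~\eqref{gas}, and so do the powers of~$Q$.
Let $w(\lambda)$ be the product of the sign and the hook factor in~\eqref{gas}. It remains to prove that
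\beq\label{wN}
w(\lambda)/w(\lambda^0)=\prod_j\mathcal N_{\mu^j\mu^{j+1}}(A_j-A_{j+1}).
\eeq
Both sides equal $1$ at~$\lambda^0$. Every $\lambda$ is reached from $\lambda^0$ by moves that replace some $n\in S(\lambda)$ by $n+r\notin S(\lambda)$.
We claim that such a move multiplies both sides by
\beq\label{move}
\lim_{K\to\infty}\ \prod_{n'\in S(\lambda)\setminus\{n\},\ n'>-K}\Bigl(\frac{n+r-n'}{n-n'}\Bigr)^{\kappa(n-n')}.
\eeq

By~\eqref{bos} with $k=0$ and by~\eqref{cauchy}, for all large $K$,
$$
\mathcal N_{\mu\nu}(\alpha)=\prod_{l=1}^K\alpha H_{x_l}(1+\alpha)H_{y_l}(1-\alpha)\;\frac{\prod_{l<l'}(x_l-x_{l'})(y_{l'}-y_l)}{\prod_{l,l'}(x_l-y_{l'}+\alpha)}.
$$
In our case each difference here is, up to the factor~$r$, a difference of two elements of $S(\lambda)$.
A move changes two factors on the right of~\eqref{wN}. The ratios of the functions $H$ tend to~$1$ as $K\to\infty$, and the other ratios give~\eqref{move} by~\eqref{cartan}.

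For the left side, let $m$ divide~$r$, and take an integer $K$ so large that all half-integers below $-K$ lie in $S(\lambda)$. Then
$$
\prod_{m\mid h(\square)}h(\square)=\prod_{n\in S(\lambda),\ n>-K}\ \frac{\prod_{-K<n'<n}(n-n')}{\prod_{-K<n'<n,\ n'\in S(\lambda)}(n-n')},
$$
where $n'\equiv n$ modulo~$m$. The move multiplies the product of the numerators by $K^{r/m}(1+o(1))$.
Apply this with $m=1$ and exponent $-(2-2\gamma-N)$, and with $m=m_i$ and exponent~$-1$.
The powers of $K$ cancel because $\chi=0$. So $|w|$ is multiplied by the absolute value of~\eqref{move}.
Finally, by Lemma~\ref{product}, each $n'\in S(\lambda)$ between $n$ and $n+r$ changes the sign of~$w$ exactly $\#\{i:m_i\nmid n-n'\}=2-\kappa(n-n')$ times.
This gives the sign of~\eqref{move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For each $j$ apply Lemma~\ref{link} with $D=D_j$, $\alpha=\alpha_j$ and $\xi_s=z_s/r-A_j$.
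Then $\xi_s+\alpha-k=z_s/r-A_{j+1}$, and the shift of $\xi_s$ accounts for the factors $e^{A_ju_{s,j}}$ in $\Omega_\bc$. By Lemma~\ref{necklace},
$$
\sum_\lambda\frac{Z_{\lambda,\bc}}{Z_{\lambda^0,\bc}}=\frac1{\LL[\Omega_\bc]}\,\LL\Bigl[\Omega_\bc\sum_{(\mu^j)}\prod_jq^{|\mu^j|}\langle\mu^j|\V(D_j)|\mu^{j+1}\rangle\Bigr].
$$
The inner sum is the trace of $\prod_jq^H\V(D_j)$, where $H|\mu\rangle=|\mu|\,|\mu\rangle$. It is evaluated in the usual way (see e.g.~\cite{Borodin}).
Move the annihilating half of each $\V(D_j)$ repeatedly around the trace.
After passing $n$ factors~$q^H$ it meets the creating half of $\V(D_{j+n})$, and the commutation gives $\prod(1-q^nw/w')^{ee'}$.
What is left in the limit is $\Tr\, q^{rH}=\prod_{n\ge1}(1-q^{rn})^{-1}$. So the trace is $\Theta_\bc$. Summing over $\bc$ and using Theorem~\ref{thm1}, we obtain~\eqref{main3}.
\end{proof}

\begin{remark}
Descendants of~$\omega$ fit into the same trace. By Theorem~\ref{thm1}, inserting $v^{-1}+\sum_{l\ge0}\tau_l(\omega)v^{l+1}$ multiplies $Z_{\lambda,\bc}$ by
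$$
\sum_{n\in S(\lambda)}e^{vn}=\sum_je^{rv(A_j-\frac12)}\sum_{l\ge1}e^{rv(\mu^j_l-l+\frac12)}.
$$
Let $D'=\{(1,\zeta e^{-rv/2}),(-1,\zeta e^{rv/2})\}$. The last sum is the eigenvalue on $|\mu^j\rangle$ of the constant term in~$\zeta$ of $\V(D')/(2\sinh\frac{rv}2)$; see~\cite{OP1}.
The insertion therefore changes $\Theta_\bc$ in~\eqref{main3} as follows. Adjoin $D'$ to $D_j$ in~\eqref{Theta}.
Multiply by $\prod(1-w/w')^{ee'}$, taken over $(e,w)\in D'$ and the previous elements $(e',w')$ of~$D_j$, and expanded in powers of~$\zeta$.
Take the constant term, multiply by $e^{rv(A_j-1/2)}/(2\sinh\frac{rv}2)$, and sum over~$j$. Several insertions are made one after another.
\end{remark}

\section{Computation of some invariants}\label{examples}
The following examples test the normalizations against known values.

\smallskip
\noindent{\bf One orbifold point.}
For $\lambda=(1)$ and one insertion with $a=1$, only one colouring contributes, and
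\beq\label{degone}
C^{(m)}_{(1),\bc}=m^{-1-\frac1m}\frac{\Gamma\bigl(\frac{z-1/2}m\bigr)}{\Gamma\bigl(\frac{z+1/2}m+1\bigr)}=z^{-1-\frac1m}\bigl(1+O(z^{-2})\bigr).
\eeq
For $m=2$ the expansion is $z^{-3/2}(1+\frac5{16}z^{-2}+\cdots)$. This gives $\langle\tau_2(\phi_{1,1})\rangle_{1,1}=\frac1{12}$ for $\PP^1_{2,1}$, as in the tables of~\cite{HY}.
For $m=3$, $\lambda=\emptyset$ and three insertions with $a=1$, the six contributing colourings sum to $\frac13(z_1z_2z_3)^{-4/3}+\cdots$. This is the classical value $\langle\tau_0(\phi_{1,1})^3\rangle_{0,0}=\frac13$.

\smallskip
\noindent{\bf Descendants of the unit.}
For $\PP^1_{2,1}$, the coefficient of $t_2$ in $\Xi_\lambda$ at $\tilde t=0$ is $\frac12\sum_cP^c_0P^c_1-\frac98P_2$.
The partitions $(2)$ and $(1,1)$ have the weights $\pm Q^2/4$. They give $\langle\tau_2(1)\rangle_{0,2}=\frac18-\frac98=-1$, in agreement with the $J$-function.
For $\PP^1$, the coefficient of $t_3$ is $\frac16P_1^2-\frac{11}{18}P_3$. It gives the known values $\langle\tau_3(1)\rangle_{2,0}=-\frac1{240}$ and $\langle\tau_3(1)\rangle_{0,2}=-\frac34$.

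\smallskip
\noindent{\bf Elliptic orbifold lines.}
For $k=0$ the core is empty and $\sum_j\alpha_j\alpha_{j+n}=\delta_{r\mid n}-\frac1r$. So Theorem~\ref{thm3} gives
$\langle\,\rangle^\bullet=\prod_{n\ge1}(1-Q^{rn})^{-1/r}$.

Now let $\X=\PP^1_{3,3,3}$, with one insertion $\OO_{i,1}(z_i)$ at each orbifold point. The three insertions must lie on one component,
so the connected function is~\eqref{main3} divided by $\langle\,\rangle^\bullet$.
The admissible cores are $(1)$, $(3,1)$ and $(2,1,1)$, and only the first contributes to the leading monomial $\prod_i z_i^{-4/3}$.
For it the differences $A_j-A_{j+1}$ are $\frac23,\frac23,-\frac43$, so $\Theta_\bc|_{u=0}=\prod_n(1-q^{3n})^3(1-q^n)^{-4/3}$. With~\eqref{degone} we get
$$
\langle\tau_0(\phi_{1,1})\tau_0(\phi_{2,1})\tau_0(\phi_{3,1})\rangle=Q\prod_{n\ge1}\frac{(1-Q^{9n})^3}{1-Q^{3n}}=Q+Q^4+2Q^7+\cdots.
$$
For $\PP^1_{2,2,2,2}$ the corresponding differences are $\pm\frac32$, and in the same way
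$$
\Bigl\langle\prod_{i=1}^4\tau_0(\phi_{i,1})\Bigr\rangle=Q\prod_{n\ge1}\frac{(1-Q^{4n})^8}{(1-Q^{2n})^4}=Q+4Q^3+6Q^5+\cdots.
$$
These are the genus zero series found by Satake and Takahashi~\cite{ST} from the WDVV equations.
The further terms of~\eqref{main3} in the $z_i^{-1}$ give their descendants in all genera.

\end{document}
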